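\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Global Solutions without Thermal Diffusivity]{Global Solutions to the 3D Primitive Equations and Thin-Layer Boussinesq Equations without Thermal Diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous 3D equations of ocean dynamics when the temperature is not diffused. For the non-hydrostatic Boussinesq system, strong solutions with arbitrarily large data are shown to be global once the aspect ratio is below a threshold that involves no derivatives of the data. Letting the aspect ratio tend to zero, we obtain global weak solutions of the non-diffusive primitive equations, for all finite-energy velocities and bounded temperatures, and for generic bounded forces: on each line in one fixed direction, at most countably many forces are excluded. With vertical diffusivity no force is excluded.
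\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ocean and the atmosphere occupy layers whose depth is a small fraction $\ep$ of their width. Their motion is described by the Boussinesq equations. The primitive equations arise from these as $\ep\to0$, when the vertical momentum equation reduces to the hydrostatic balance; see Az\'erad and Guill\'en \cite{AG}. After the layer is rescaled to unit depth, both models take the form
\begin{gather}
\partial_tv+(u\cdot\nabla)v+\nabla_Hp+L_1v+f_0k\times v=F,\label{1.1}\\
\ep^2(\partial_tw+u\cdot\nabla w+L_1w)+\partial_zp+T=0,\label{1.2}\\
\nabla_H\cdot v+\partial_zw=0,\label{1.3}\\
\partial_tT+u\cdot\nabla T+\gamma w-\kappa\partial_z^2T=0.\label{1.4}
\end{gather}
The unknowns are the velocity $u=(v,w)$ with $v=(v^1,v^2)$, the pressure $p$, and the deviation $T$ of the temperature from a linear profile of slope $\gamma\in\mathbb R$. Further, $f_0$ is the Coriolis parameter, $k$ is the vertical unit vector, $F$ is a given horizontal force, $\kappa\geq0$ is the vertical eddy diffusivity, $\nabla_H=(\partial_x,\partial_y)$, and
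$$
L_1=-\Delta_H-\nu\partial_z^2,\qquad \nu>0.
$$
We speak of the \emph{Boussinesq system} if $0<\ep\leq1$, and of the \emph{primitive equations} if $\ep=0$. Our main concern is the case $\kappa=0$.

For the primitive equations with diffusion in all directions, Lions, Temam and Wang \cite{LTWA,LTWB} constructed global weak solutions, and Cao and Titi \cite{CT07} proved global regularity; see also \cite{KOB,KZ}. Much of the later work asks how much of the dissipation is needed. Vertical diffusivity alone suffices, by Cao and Titi \cite{CT12} and Cao, Li and Titi \cite{CLT14}; the second of these papers treats $H^2$ data and is the starting point of the present one. Horizontal diffusivity alone also suffices \cite{CLT14b,WZ}, and in either case the vertical viscosity can be dropped \cite{CLT16,CLT20}. With no diffusivity, the available results are local in time or concern small perturbations; see \cite{LWD,LW} for recent work in two dimensions. To our knowledge, even weak solutions have not been constructed for large data.

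The obstruction is the flux $wT$. At high horizontal frequencies, the balance between viscosity and pressure expresses $w$ through two vertical integrations of $T$, with no gain in the horizontal variables. Thus the a priori bounds give only weak convergence of both $w$ and $T$.

For $\ep>0$ the system contains the 3D Navier--Stokes equations. Danchin and Paicu \cite{DP} obtained weak solutions, and strong solutions with small data, without diffusivity. Large strong solutions in thin domains go back to Raugel and Sell \cite{RS}. Their mechanism is the fast damping of all modes that depend on $z$; it corresponds to $\nu=\ep^{-2}$ and is absent for fixed $\nu$. For fixed $\nu$ and small $\ep$, large strong solutions have been obtained by comparison with a regular solution of the primitive equations. This was done by Li and Titi \cite{LT} and Furukawa et al.\ \cite{FG1,FG2} without temperature, and by Pu and Zhou \cite{PZ} with full diffusivity. When $\kappa=0$ there is no such solution to compare with.

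This paper proceeds in the opposite order. We first prove global regularity for the Boussinesq system directly, with no diffusivity, and then use its solutions to solve the primitive equations.

Let $M=(0,1)\times(0,1)$. On $M\times(-1,0)$ we impose periodicity in $x,y$ and the conditions $\partial_zv=w=T=0$ at $z=-1,0$. As in \cite{CLT14}, we reflect the problem and work on $\Omega=M\times(-1,1)$ with
\begin{gather}
v,w,p,T\text{ periodic in }x,y,z,\quad v,p\text{ even in }z,\quad w,T\text{ odd in }z,\label{1.5}\\
(v,T)|_{t=0}=(v_0,T_0).\label{1.6}
\end{gather}
We write $\bar\phi=\frac12\int_{-1}^1\phi\,dz$ and $\tilde\phi=\phi-\bar\phi$. All function spaces consist of periodic functions, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and $\Omega_{t}=\Omega\times(0,t)$. By \eqref{1.3} and \eqref{1.5},
\begin{equation}\label{1.7}
\nabla_H\cdot\bar v=0,\qquad w=-\int_{-1}^z\nabla_H\cdot v\,dz'.
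\end{equation}
Initial data are always assumed to satisfy \eqref{1.5} and \eqref{1.7}. The velocity before rescaling is $U=(v,\ep w)$. A force is called \emph{admissible} if it is bounded on $\Omega\times(0,\infty)$, even in $z$, and has mean zero over $\Omega$ for a.e.\ $t$; its supremum norm is denoted by $\|F\|_\infty$.

\begin{definition}\label{def1}
Let $\ep>0$. A strong solution on $[0,t_0]$ is a pair
$$
(U,T)\in L^\infty(0,t_0;H^2)\cap C([0,t_0];H^1),\qquad U\in L^2(0,t_0;H^3),
$$
which satisfies \eqref{1.1}--\eqref{1.6} with some pressure. It is global if this holds for every $t_0<\infty$.
\end{definition}

\begin{definition}\label{def2}
Let $\ep=0$. A global weak solution is a pair $(v,T)$, weakly continuous from $[0,\infty)$ to $L^2$ and satisfying \eqref{1.5}--\eqref{1.7}, such that for every $t_0<\infty$:

(i) $v\in L^\infty(0,t_0;L^2)\cap L^2(0,t_0;H^1)$, $T\in L^\infty(\Omega_{t_0})$ and $\kappa\partial_zT\in L^2(\Omega_{t_0})$;

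(ii) equations \eqref{1.1}--\eqref{1.4}, with $u\cdot\nabla T=\nabla\cdot(uT)$, hold in the sense of distributions for some $p\in L^2(\Omega_{t_0})$.
\end{definition}

Our first result concerns the non-hydrostatic system.

\begin{theorem}\label{thm1}
Let $\kappa\geq0$, $0<\ep\leq1$ and $U_0,T_0\in H^2(\Omega)$. Let $F$ be admissible, with $\nabla F\in L^2(\Omega_{t_0})$ for every $t_0$, and set
$$
A=1+\|U_0\|_2+\|T_0\|_\infty+|\gamma|+\|F\|_\infty.
$$
There is a constant $C_0$, depending only on $\nu$ and $f_0$, such that if
\begin{equation}\label{1.8}
\ep^2(1+\|U_0\|_4^4)\leq e^{-C_0A^4},
\end{equation}
then the Boussinesq system has a unique global strong solution, and
$$
\sup_{t\geq0}\|U(t)\|_4^4\leq(1+\|U_0\|_4^4)e^{C_0A^4}.
$$
If $T_0=0$, $F=0$ and $\gamma=f_0=0$, then $C_0$ is an absolute constant.
\end{theorem}

Thus, for small aspect ratio, global regularity needs neither the hydrostatic approximation nor any diffusivity.

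To state the result for the primitive equations we fix one force. Let $N_m=2^{m!}$, $a_m=(m!)^2$, $\mathbf e(s)=(\cos\pi s,\sin\pi s)$, and
\begin{equation}\label{1.9}
V_*(z,t)=\sum_{m=1}^\infty\frac{a_m}{N_m^3}\cos(\pi N_mz)\,\mathbf e(N_m^2t),\qquad F_*=\partial_tV_*-\nu\partial_z^2V_*.
\end{equation}
The force $F_*$ is admissible and periodic in time. For every $\beta<1$ it is H\"older continuous, with exponent $\beta$ in $z$ and $\beta/2$ in $t$.

\begin{theorem}\label{thm2}
For every admissible force $G$ there is an at most countable set $\Lambda(G)\subset\mathbb R$, depending only on $G$ and $\nu$, with the following property. Let $F=G+\lambda F_*$, and suppose that
\begin{equation}\label{1.10}
\text{either}\quad\kappa=0\text{ and }\lambda\notin\Lambda(G),\qquad\text{or}\quad\kappa>0.
\end{equation}
Then, for all $v_0\in L^2(\Omega)$ and $T_0\in L^\infty(\Omega)$, the primitive equations have a global weak solution. For every $t\geq0$ it satisfies
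\begin{equation}\label{1.11}
\frac12\|v(t)\|_2^2+\int_0^t(\|\nabla_Hv\|_2^2+\nu\|\partial_zv\|_2^2)\,ds=\frac12\|v_0\|_2^2+\int_{\Omega_t}(F\cdot v-wT).
\end{equation}
If $\partial_zG\in L^1(\Omega_{t_0})$ for every $t_0$, then $\Lambda(G)\subset\{0\}$.
\end{theorem}

These solutions are limits of those in Theorem \ref{thm1}. By an \emph{approximating sequence} we mean solutions $(U_n,T_n)$ given by Theorem \ref{thm1}, with parameters $\ep_n\to0$ and $\kappa_n\to\kappa$, such that $T_n(0)$ and the forces $F_n$ are uniformly bounded and
$$
U_n(0)\to(v_0,0),\ \ T_n(0)\to T_0\ \text{ in }L^2(\Omega),\qquad F_n\to F\ \text{ in each }L^2(\Omega_{t_0}).
$$
Such sequences always exist: mollify $v_0$, $T_0$ and $F$, and then take $\ep_n$ small enough.

\begin{theorem}\label{thm3}
Under assumption \eqref{1.10}, every approximating sequence has a subsequence converging to a global weak solution $(v,T)$ which satisfies \eqref{1.11}. For every $t_0$ one has $v_n\to v$ in $L^2(0,t_0;H^1)$, $w_n\to w$ in $L^2(\Omega_{t_0})$, and $T_n\rightharpoonup T$ weakly-$*$ in $L^\infty(\Omega_{t_0})$.
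\end{theorem}

The proof of Theorem \ref{thm1} is an $L^4$ estimate. The vertical mean of the pressure is two-dimensional and is treated in the spirit of \cite{CT07}. For the rest we use that the full gradient of the nonlinear pressure is controlled by $|U||\nabla_HU|$, with horizontal derivatives only.

For Theorem \ref{thm2} we read \eqref{1.4} as a kinetic equation, in which the depth $z$ is the kinetic variable and $w$ is the force field. If the shear $\partial_zv$ turns with depth, then vertical averages of $T$ are compact, and this is enough to pass to the limit in $wT$. The idea is that of the averaging lemmas \cite{GLPS}, as used by DiPerna and Lions \cite{DLVM} for the Vlasov--Maxwell system; see \cite{GER,LM} for variable coefficients. The new difficulty is that the turning condition concerns the unknown solution. We show that the shear produced by the temperature and by the nonlinearity has almost one time derivative in $L^1$. The shear produced by $F_*$ is slightly rougher, so no solution can cancel it.

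\begin{remark}
The last assertion of Theorem \ref{thm1} concerns the Navier--Stokes equations in a layer of depth $\ep$, with horizontal viscosity $1$ and any positive vertical viscosity. It gives global regularity as soon as $\ep\leq\exp(-C(1+\|U_0\|_\infty)^4)$, with $C$ absolute. By contrast, the classical criteria that are uniform in the vertical viscosity \cite{CDGG,PAI} ask for smallness of at least half a vertical derivative of the data.
\end{remark}

\begin{remark}
Theorem \ref{thm1} allows $\kappa=0$ and $F=0$, but Theorem \ref{thm2} does not. For $\kappa=0$ and $G=0$ it covers every $\lambda\neq0$, however small. For $F=0$ we prove only that a limit of an approximating sequence is a weak solution if it satisfies the turning condition \eqref{4.1}. We make no claim about uniqueness or smoothness of the weak solutions.
\end{remark}

Theorem \ref{thm1} is proved in section \ref{sec2}. In section \ref{sec3} we pass to the limit $\ep\to0$ up to a defect in the heat flux, and remove the defect when $\kappa>0$. Section \ref{sec4} removes it when $\kappa=0$. The appendix contains the continuation criterion for strong solutions. The letter $C$ stands for constants whose value may change; outside the appendix they never depend on $\ep$.

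\section{The system with positive aspect ratio}\label{sec2}

In this section $(U,T)$ is the strong solution on its maximal interval of existence, given by Proposition \ref{prop5.1}. Set
\begin{gather*}
\nabla_\ep=(\nabla_H,\ep^{-1}\partial_z),\qquad\Delta_\ep=\nabla_\ep\cdot\nabla_\ep,\\
P=\int_{-1}^zT\,dz',\qquad q=p+P,\qquad\Theta=\|T_0\|_\infty+2|\gamma|.
\end{gather*}
The function $P$ is periodic because $T$ is odd, and \eqref{1.1}--\eqref{1.3} become
\begin{equation}\label{2.1}
\begin{gathered}
\partial_tU+(u\cdot\nabla)U+L_1U+f_0k\times U+\nabla_\ep q=(\nabla_HP+F,0),\\
\nabla_\ep\cdot U=0.
\end{gathered}
\end{equation}
We will use the two-dimensional inequalities
\begin{equation}\label{2.2}
\begin{gathered}
\Big\|\phi-\int_M\phi\Big\|_{L^2(M)}\leq C\|\nabla_H\phi\|_{L^1(M)},\\
\|\phi\|_{L^4(M)}^2\leq C\|\phi\|_{L^2(M)}\|\phi\|_{H^1(M)},
\end{gathered}
\end{equation}
and the following consequence of \eqref{1.7}:
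\begin{equation}\label{2.3}
\big\|\sup_z|w|\big\|_{L^2(M)}+\|\partial_zw\|_2\leq C\|\nabla_Hv\|_2.
\end{equation}

\begin{lemma}\label{lem2.1}
One has $|T|\leq\Theta$ and
\begin{gather}
\frac12\frac d{dt}\|U\|_2^2+\|\nabla_HU\|_2^2+\nu\|\partial_zU\|_2^2=\int_\Omega(F\cdot v-wT),\label{2.4}\\
\frac12\frac d{dt}\|T\|_2^2+\kappa\|\partial_zT\|_2^2=-\gamma\int_\Omega wT.\label{2.5}
\end{gather}
Moreover, on every time interval $I$ of length at most one,
\begin{equation}\label{2.6}
\sup_I\|U\|_2^2+\int_I\|U\|_{H^1}^2\,dt\leq C(\nu)A^2.
\end{equation}
\end{lemma}

\begin{proof}
On $M\times(-1,0)$ the function $T+\gamma z$ is annihilated by $\partial_t+u\cdot\nabla-\kappa\partial_z^2$, and $w=T=0$ at $z=-1,0$. The maximum principle gives $|T+\gamma z|\leq\|T_0\|_\infty+|\gamma|$, whence $|T|\leq\Theta$. The two identities follow by integration by parts.

By \eqref{2.3}, and since $F$ has mean zero, the right side of \eqref{2.4} is at most $CA\|\nabla U\|_2$. The mean of $w$ vanishes, and the mean of $v$ has constant length. Hence the Poincar\'e inequality yields $\frac d{dt}\|U\|_2^2+c\|U\|_{H^1}^2\leq CA^2$ with $c=c(\nu)>0$, and \eqref{2.6} follows.
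\end{proof}

We now introduce
$$
Y=\int_\Omega|U|^4,\qquad D=\int_\Omega|U|^2|\nabla_HU|^2.
$$

\begin{lemma}\label{lem2.2}
Up to a function of time, $q=q_1+q_2+q_3$, where, with an absolute constant $C$,
\begin{gather}
\|\nabla_\ep q_1\|_2^2\leq CD,\qquad\|q_1\|_4^2\leq C\ep D+C\|v\|_2\|\nabla_Hv\|_2D^{1/2},\label{2.7}\\
\|q_2\|_4+\|\partial_zq_2\|_4\leq C\Theta,\qquad\|\nabla_\ep q_3\|_4\leq C(\|F\|_\infty+|f_0|Y^{1/4}).\label{2.8}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{1.3} we have $2\nabla_H\cdot(wv)+\partial_z(w^2)=2v\cdot\nabla_Hw$. Therefore
$$
\nabla_\ep\cdot[(u\cdot\nabla)U]=\sum_{i,j=1}^3\partial_i\partial_j(u^iu^j)=\nabla_\ep\cdot\mathcal N,
$$
where $\mathcal N=\big(\nabla_H\cdot(v\otimes v),\,2v\cdot\nabla_H(\ep w)\big)$ satisfies $|\mathcal N|\leq C|U||\nabla_HU|$. Applying $\nabla_\ep\cdot$ to \eqref{2.1} gives the decomposition, with $q_i$ the mean-zero solutions of
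$$
-\Delta_\ep q_1=\nabla_\ep\cdot\mathcal N,\qquad\Delta_\ep q_2=\Delta_HP,\qquad\Delta_\ep q_3=\nabla_H\cdot(F-f_0k\times v).
$$

Testing the first equation with $q_1$ gives $\|\nabla_\ep q_1\|_2^2\leq CD$. In particular $\|\partial_zq_1\|_2^2\leq C\ep^2D$. By \eqref{2.2},
$$
\|\tilde q_1\|_4^4\leq C\sup_z\|\tilde q_1\|_{L^2(M)}^2\int_{-1}^1\|\tilde q_1\|_{H^1(M)}^2dz\leq C\|\partial_zq_1\|_2^2\|\nabla q_1\|_2^2\leq C\ep^2D^2.
$$
The vertical mean solves $-\Delta_H\bar q_1=\nabla_H\cdot\nabla_H\cdot\overline{v\otimes v}$. Hence the first inequality in \eqref{2.2} gives
\begin{equation}\label{2.9}
\|\bar q_1\|_{L^2(M)}\leq C\|\nabla_H\overline{v\otimes v}\|_{L^1(M)}\leq C\|v\|_2\|\nabla_Hv\|_2.
\end{equation}
Since $\|\bar q_1\|_{H^1(M)}\leq CD^{1/2}$, the second inequality in \eqref{2.2} completes the proof of \eqref{2.7}.

The symbol of $\nabla_\ep\nabla_\ep\Delta_\ep^{-1}$ is obtained from that of a product of Riesz transforms by a linear change of variables. Its norm on $L^4(\mathbb R^3)$ is therefore independent of $\ep$. After the symbol is multiplied by a fixed cut-off removing a small neighborhood of the origin, the bound transfers to the torus \cite[Chapter VII, Theorem 3.8]{SW}. As $\partial_zq_2=\Delta_\ep^{-1}\Delta_HT$ and $|P|,|T|\leq\Theta$, we obtain \eqref{2.8}.
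\end{proof}

\begin{proposition}\label{prop2.1}
There are absolute constants $c_0\in(0,1)$ and $C$ such that, at a.e.\ time at which $\ep^2Y\leq c_0$,
\begin{equation}\label{2.10}
\frac{dY}{dt}\leq Cg\,(1+Y),
\end{equation}
where $g=(1+\|v\|_2^2)\|\nabla_Hv\|_2^2+\Theta^2+\Theta^4+|f_0|+\|F\|_\infty$.
\end{proposition}

\begin{proof}
Multiply \eqref{2.1} by $|U|^2U$, integrate, and discard the vertical dissipation. This gives $\frac14Y'+D\leq I_1+I_2+I_3+I_4$, with
\begin{align*}
I_1&=\int_\Omega(q_1+q_2-P)\nabla_H\cdot(|U|^2v),&I_2&=-\int_\Omega(\ep^{-1}\partial_zq_1)\,\ep w|U|^2,\\
I_3&=-\int_\Omega\partial_zq_2\,w|U|^2,&I_4&=\int_\Omega(F\cdot v-\nabla_\ep q_3\cdot U)|U|^2.
\end{align*}
By Lemma \ref{lem2.2} and the H\"older inequality,
\begin{align*}
|I_1|&\leq C\big(\ep^{1/2}D^{1/2}+\|v\|_2^{1/2}\|\nabla_Hv\|_2^{1/2}D^{1/4}+\Theta\big)Y^{1/4}D^{1/2},\\
|I_4|&\leq C(\|F\|_\infty+|f_0|)(1+Y).
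\end{align*}

For $I_2$, define $\mu=\sup_z(\ep w)^2$ and $\ell=\int_{-1}^1|U|^4dz$ on $M$. Since $w=0$ at $z=-1$ and $\partial_z(\ep w)^2=-2\ep(\ep w)\nabla_H\cdot v$, we have $\|\mu\|_{L^2(M)}\leq C\ep D^{1/2}$. By \eqref{2.3}, $\|\mu\|_{L^1(M)}\leq C\|\nabla_Hv\|_2^2$. By \eqref{2.2}, $\|\ell-Y\|_{L^2(M)}\leq CY^{1/2}D^{1/2}$. Thus
$$
\big\|\ep w|U|^2\big\|_2^2\leq\int_M\mu(\ell-Y)+Y\int_M\mu\leq C\ep Y^{1/2}D+C\|\nabla_Hv\|_2^2Y,
$$
and \eqref{2.7} gives
$$
|I_2|\leq C\ep^{1/2}Y^{1/4}D+C\|\nabla_Hv\|_2Y^{1/2}D^{1/2}.
$$

Finally, by \eqref{2.2}, \eqref{2.3} and \eqref{2.8},
\begin{align*}
|I_3|&\leq\sup_z\|w\|_{L^2(M)}\int_{-1}^1\|\partial_zq_2\|_{L^4(M)}\big\||U|^2\big\|_{L^4(M)}dz\\
&\leq C\Theta\|\nabla_Hv\|_2(Y^{1/2}+Y^{1/4}D^{1/4})\\
&\leq C\|\nabla_Hv\|_2^2(1+Y)+C\Theta^2(1+D^{1/2}).
\end{align*}
Summing these bounds and using Young's inequality, we find
$$
\tfrac14Y'+D\leq\big(\tfrac12+C(\ep^2Y)^{1/4}\big)D+Cg(1+Y).
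$$
This implies \eqref{2.10} if $c_0$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Suppose that $\ep^2Y\leq c_0$ on $[0,t]$. By \eqref{2.6}, the integral of $g$ over any interval of length at most one is bounded by $CA^4$. If $t\leq1$, we integrate \eqref{2.10} from $0$. If $t>1$, then \eqref{2.6} and the Sobolev inequality provide $s\in(t-1,t)$ with $Y(s)\leq CA^4$, and we integrate from $s$. In both cases
\begin{equation}\label{2.11}
1+Y(t)\leq(1+Y(0))e^{C_1A^4},\qquad C_1=C_1(\nu,f_0).
\end{equation}
Take $C_0=C_1+\log(2/c_0)$. Then \eqref{1.8} gives $\ep^2Y(0)\leq c_0/2$, and with \eqref{2.11} it gives $\ep^2Y(t)\leq c_0/2$. Since $Y$ is continuous, both $\ep^2Y\leq c_0$ and \eqref{2.11} hold on the whole maximal interval. By Proposition \ref{prop5.1} the solution is global.

If $T_0=0$, $F=0$ and $\gamma=f_0=0$, then $\Theta=0$, and \eqref{2.4} gives $\int_0^tg\,ds\leq A^4$ for all $t$. Integrating \eqref{2.10} from $0$ yields \eqref{2.11} with an absolute constant.
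\end{proof}

In section \ref{sec4} we need one more estimate which is uniform in $\ep$ and $\kappa$.

\begin{proposition}\label{prop2.2}
For $0<t_1<t_2$, the solution in Theorem \ref{thm1} satisfies
$$
\sup_{t_1\leq t\leq t_2}\|\partial_zv\|_2^2+\int_{t_1}^{t_2}\|\nabla\partial_zv\|_2^2\,dt\leq C(A,\nu,f_0,t_1,t_2).
$$
\end{proposition}

\begin{proof}
Here $C$ may depend on the listed quantities. By \eqref{2.6} there is $s\in(0,t_1)$ with $\|U(s)\|_{H^1}\leq C$, and then \eqref{2.10} gives $Y\leq C$ on $[s,t_2]$. Differentiate \eqref{2.1} in $z$, multiply by $\partial_zU$, and note that
$$
(\partial_zu\cdot\nabla)U=(\partial_zv\cdot\nabla_H)U-(\nabla_H\cdot v)\partial_zU.
$$
We integrate by parts horizontally in these two terms and in the term containing $\nabla_HT$, and vertically in the term containing $\partial_zF$. With $c=\min\{1,\nu\}$ we obtain
\begin{align*}
\frac12\frac d{dt}\|\partial_zU\|_2^2+c\|\nabla\partial_zU\|_2^2&\leq C(\|U\|_4\|\partial_zU\|_4+A)\|\nabla\partial_zU\|_2\\
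&\leq\frac c2\|\nabla\partial_zU\|_2^2+C\|U\|_4^8\|\partial_zU\|_2^2+C,
\end{align*}
where we used $\|\partial_zU\|_4\leq C\|\partial_zU\|_2^{1/4}\|\nabla\partial_zU\|_2^{3/4}$. The Gronwall inequality on $[s,t_2]$ finishes the proof.
\end{proof}

\section{The hydrostatic limit}\label{sec3}

Fix an approximating sequence. In this section $F$ is any admissible force and $t_0$ is any finite time.

\begin{proposition}\label{prop3.1}
Along a subsequence, $v_n(t)\rightharpoonup v(t)$ and $T_n(t)\rightharpoonup T(t)$ in $L^2(\Omega)$ for every $t$, and in $L^2(\Omega_{t_0})$
$$
v_n\to v,\qquad\nabla v_n\rightharpoonup\nabla v,\qquad w_n\rightharpoonup w,\qquad(w_n-w)(T_n-T)\rightharpoonup\Phi.
$$
The pair $(v,T)$ has all the properties in Definition \ref{def2}, except that \eqref{1.4} is replaced by
\begin{equation}\label{3.1}
\partial_tT+\nabla\cdot(uT)+\partial_z\Phi+\gamma w-\kappa\partial_z^2T=0.
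\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem2.1} and \eqref{2.3}, $U_n$ is bounded in $L^\infty(0,t_0;L^2)\cap L^2(0,t_0;H^1)$ and $T_n$ is bounded in $L^\infty$. Also $w_n$, $\partial_zw_n$ and $\sqrt{\kappa_n}\partial_zT_n$ are bounded in $L^2(\Omega_{t_0})$.

Let $\phi$ be a smooth horizontal field, even in $z$, with $\nabla_H\cdot\bar\phi=0$, and put $\psi=-\int_{-1}^z\nabla_H\cdot\phi\,dz'$. Testing \eqref{2.1} with $(\phi,\ep_n\psi)$ gives
\begin{align*}
\frac d{dt}\int_\Omega(v_n\cdot\phi+\ep_n^2w_n\psi)=\int_\Omega\big[&v_n\cdot(u_n\cdot\nabla-L_1)\phi+\ep_n^2w_n(u_n\cdot\nabla-L_1)\psi\\
&+(F_n-f_0k\times v_n)\cdot\phi-P_n\nabla_H\cdot\phi\big].
\end{align*}
The right side is bounded in $L^2(0,t_0)$, and $\ep_n^2\int_\Omega w_n\psi\to0$ uniformly in time. By the Arzel\`a--Ascoli theorem and a diagonal argument, $v_n(t)\rightharpoonup v(t)$ for every $t$, with $v$ weakly continuous. Hence $v_n\to v$ in $L^2(0,t_0;H^{-1})$, and by interpolation in $L^2(\Omega_{t_0})$. The weak convergence of $T_n(t)$ is obtained in the same way, since $\partial_tT_n$ is bounded in $L^2(0,t_0;H^{-1})$.

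After a further extraction, $v_nT_n\rightharpoonup vT$ and $w_nT_n\rightharpoonup wT+\Phi$, which gives \eqref{3.1}. In the identity above, $u_n\otimes v_n\rightharpoonup u\otimes v$ in $L^1$ and the terms with $\ep_n^2$ disappear. Every smooth even field is the sum of a field $\phi$ as above and of the horizontal gradient of a function of $(x,y)$. Therefore \eqref{1.1} holds with $p=p_s-P$, where $p_s(x,y,t)$ is the mean-zero solution of
$$
-\Delta_Hp_s=\nabla_H\cdot\big(\nabla_H\cdot\overline{v\otimes v}-\nabla_H\bar P+f_0k\times\bar v-\bar F\big).
$$
As in \eqref{2.9}, $p_s\in L^2(\Omega_{t_0})$. Clearly $\partial_zp+T=0$.
\end{proof}

From now on we keep this subsequence and write $v_n'=v_n-v$, $w_n'=w_n-w$ and $T_n'=T_n-T$.

\begin{proposition}\label{prop3.2}
The limit satisfies \eqref{1.11}, and for every $t$,
\begin{equation}\label{3.2}
\varlimsup_{n\to\infty}\int_0^t(\|\nabla_Hv_n'\|_2^2+\nu\|\partial_zv_n'\|_2^2)\,ds\leq-\int_{\Omega_t}\Phi.
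\end{equation}
\end{proposition}

\begin{proof}
We use a truncation argument known for advection--diffusion equations with square integrable drift; see, e.g., \cite{BCC}. Each component of $v$ satisfies $\partial_tv^i+u\cdot\nabla v^i=g^i$, with $u\cdot\nabla v^i\in L^1(\Omega_t)$ and $g^i\in L^2(0,t;H^{-1})$. Define $\beta_r$ by $\beta_r(0)=0$ and $\beta_r'(s)=\max\{-r,\min\{s,r\}\}$. Denote spatial mollification by a subscript $\sigma$, and test the mollified equation with $\beta_r'(v^i_\sigma)$.

As $\sigma\to0$, this test function tends to $\beta_r'(v^i)$ boundedly in measure and weakly in $L^2(0,t;H^1)$. The transport term tends to $\int_{\Omega_t}u\cdot\nabla\beta_r(v^i)$, which vanishes because $u\in L^2$ is divergence free and $\beta_r(v^i)\in L^2(0,t;H^1)$. Thus
$$
\int_\Omega\beta_r(v^i(t))-\int_\Omega\beta_r(v_0^i)=\int_0^t\langle g^i,\beta_r'(v^i)\rangle\,ds.
$$
Let $r\to\infty$ and sum over $i$. Since $\int_\Omega p\,\nabla_H\cdot v=\int_\Omega P\partial_zw=-\int_\Omega wT$, we get \eqref{1.11}.

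Now integrate \eqref{2.4} for $U_n$ in time, subtract \eqref{1.11}, and drop the nonnegative terms containing $\ep_nw_n$ on the left. Proposition \ref{prop3.1} then gives \eqref{3.2}.
\end{proof}

With vertical diffusion, oscillations that are absent initially cannot appear later. The proof follows the method of propagation of compactness from compressible flows \cite{LIONS}.

\begin{proposition}\label{prop3.3}
If $\kappa>0$, then $T_n(t)\to T(t)$ in $L^2(\Omega)$ for every $t$, and $\Phi=0$.
\end{proposition}

\begin{proof}
Mollifying \eqref{3.1}, we have
\begin{align*}
\partial_tT_\sigma+u\cdot\nabla T_\sigma&+\partial_z\Phi_\sigma+\gamma w_\sigma-\kappa\partial_z^2T_\sigma\\
&=\nabla_H\cdot(vT_\sigma-(vT)_\sigma)+\partial_z(wT_\sigma-(wT)_\sigma).
\end{align*}
Since $v\in L^2(0,t;H^1)$ and $T$ is bounded, the first term on the right tends to zero in $L^1(\Omega_t)$, by the commutator lemma \cite[Lemma II.1]{DL}. Moreover $wT_\sigma-(wT)_\sigma\to0$ in $L^2(\Omega_t)$, and $\partial_zT\in L^2(\Omega_t)$. Testing with $T_\sigma$ and letting $\sigma\to0$ gives
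$$
\frac12\|T(t)\|_2^2+\kappa\int_0^t\|\partial_zT\|_2^2\,ds=\frac12\|T_0\|_2^2+\int_{\Omega_t}(\Phi\partial_zT-\gamma wT).
$$
We subtract this from the integrated form of \eqref{2.5} and obtain
\begin{equation}\label{3.3}
\lim_{n\to\infty}\Big(\frac12\|T_n'(t)\|_2^2+\kappa\int_0^t\|\partial_zT_n'\|_2^2\,ds\Big)=-\int_{\Omega_t}\Phi(\gamma+\partial_zT).
\end{equation}

Set
$$
\mathcal X(t)=\varlimsup_n\|T_n'(t)\|_2^2,\quad\mathcal Y(t)=\int_0^t\mathcal X\,ds,\quad\mathcal Z(t)=\varlimsup_n\|\partial_zT_n'\|_{L^2(\Omega_t)}^2.
$$
Fatou's lemma gives $\varlimsup\|T_n'\|_{L^2(\Omega_t)}^2\leq\mathcal Y$. Since $\Phi$ is the weak limit of $w_n'T_n'$, it follows from \eqref{2.3} and \eqref{3.2} that
$$
\varlimsup_n\|\nabla_Hv_n'\|_{L^2(\Omega_t)}^2+\Big|\int_{\Omega_t}\Phi\Big|\leq C\mathcal Y.
$$
As $T$ is bounded, an integration by parts in $z$ gives
$$
\Big|\int_{\Omega_t}\Phi\,\partial_zT\Big|=\lim_n\Big|\int_{\Omega_t}T\,(T_n'\partial_zw_n'+w_n'\partial_zT_n')\Big|\leq C\mathcal Y+C\mathcal Y^{1/2}\mathcal Z^{1/2}.
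$$
Hence \eqref{3.3} implies $\max\{\mathcal X/2,\kappa\mathcal Z\}\leq C\mathcal Y+C\mathcal Y^{1/2}\mathcal Z^{1/2}$, and so $\mathcal X\leq C_\kappa\mathcal Y$. By the Gronwall inequality $\mathcal X=0$, and therefore $\Phi=0$.
\end{proof}

\section{Global existence of weak solutions without diffusion}\label{sec4}

In this section $\kappa=0$, and $(v,T,\Phi)$ is the limit from Proposition \ref{prop3.1}. For a horizontal field $\phi$, let $[\phi]$ be the $2\times2$ matrix with columns $\phi(x,y,z,t)$ and $\phi(x,y,z',t)$. It is a function on
$$
\mathcal Q=M\times(-1,1)^2\times(0,\infty).
$$
We denote the shear by $S=\partial_zv$. The turning condition is
\begin{equation}\label{4.1}
\det[S]\neq0\quad\text{a.e.\ in }\mathcal Q.
\end{equation}

\begin{proposition}\label{prop4.1}
If \eqref{4.1} holds, then $\Phi=0$.
\end{proposition}

\begin{proof}
Write $\mathbf y=(t,x,y)$. Fix a smooth periodic function $\varphi(z)$ and set
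$$
\rho_n(\mathbf y)=\int_{-1}^1T_n'\varphi\,dz.
$$
We first show that $\rho_n\to0$ in $L^2_{\rm loc}$. It suffices to prove that any weak-$*$ limit $\varrho$ of a subsequence of $\rho_n^2$ vanishes.

Almost every point $\mathbf y_0$ is a Lebesgue point both of $\varrho$ and of the $L^2(-1,1)$-valued function $\mathbf y\mapsto v(\mathbf y,\cdot)$. For almost every such point, $c=v(\mathbf y_0,\cdot)$ belongs to $H^1(-1,1)$ and $\det(\partial_zc(z),\partial_zc(z'))\neq0$ for a.e.\ $(z,z')$. Fix a point with these properties. For a unit vector $\omega=(\omega_0,\omega_H)\in\mathbb R\times\mathbb R^2$ put
$$
b_\omega(z)=\omega_0+\omega_H\cdot c(z).
$$
Then $b_\omega\neq0$ a.e. Indeed, if $b_\omega=0$ on a set $E$ of positive measure, then $\omega_H\neq0$ and $\omega_H\cdot\partial_zc=0$ a.e.\ on $E$, so the determinant vanishes a.e.\ on $E\times E$.

Consequently the products $b_\omega\psi$, with $\psi$ smooth and periodic, are dense in $L^2(-1,1)$. Let $\delta>0$. The map $\omega\mapsto b_\omega$ is continuous into $L^2$ and the sphere is compact. Hence there are finitely many functions $\psi_j$ such that
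\begin{equation}\label{4.2}
\min_j\|\varphi-b_\omega\psi_j\|_{L^2(-1,1)}<\delta\qquad\text{for every }\omega.
\end{equation}

Let $\chi(\mathbf y)=\chi_0((\mathbf y-\mathbf y_0)/r)$, where $\chi_0$ is a fixed bump function and $r$ is small. Subtracting \eqref{3.1} from \eqref{1.4}, we find that $f_n=\chi T_n'$ solves
$$
(\partial_t+c(z)\cdot\nabla_H)f_n=\nabla_H\cdot g_n+\partial_zH_n+J_n,
$$
where $g_n=\chi\,((c-v)T_n'-v_n'T_n)$, and $H_n$, $J_n$ are bounded in $L^2(\mathbb R^3\times(-1,1))$ for fixed $r$. Take the Fourier transform in $\mathbf y$, with variable $\zeta=|\zeta|\omega$. The left side becomes $i|\zeta|b_\omega\hat f_n$. Testing in $z$ with the $\psi_j$ selected by \eqref{4.2}, we obtain
$$
|\widehat{\chi\rho_n}(\zeta)|\leq\delta\|\hat f_n(\zeta)\|+C_\delta\|\hat g_n(\zeta)\|+\frac{C_\delta}{|\zeta|}\big(\|\hat H_n(\zeta)\|+\|\hat J_n(\zeta)\|\big).
$$
Here the norms are those of $L^2(-1,1)$, and $C_\delta$ is independent of $n$ and $r$.

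On each ball $|\zeta|\leq N$, the functions $\widehat{\chi\rho_n}$ are uniformly bounded and tend to zero pointwise, because $T_n'\rightharpoonup0$. Outside the ball we use the last inequality. Let $n\to\infty$ and then $N\to\infty$. Since $v_n'\to0$ in $L^2$ and $T_n$ is bounded, Plancherel's theorem gives
$$
\Big(\int\chi^2\varrho\,d\mathbf y\Big)^{1/2}\leq C\delta\|\chi\|_{L^2(\mathbb R^3)}+C_\delta\|\chi(v-c)\|_{L^2(\mathbb R^3\times(-1,1))}.
$$
Dividing by $\|\chi\|_{L^2(\mathbb R^3)}$ and letting $r\to0$, we get $\varrho(\mathbf y_0)\leq C\delta^2$. Hence $\varrho=0$ a.e.

Now expand $w_n'=\sum_{j\geq1}\alpha_{n,j}(\mathbf y)\sin(j\pi z)$. Because $\partial_zw_n'$ is bounded in $L^2(\Omega_{t_0})$, the sum over $j>N$ has norm at most $C/N$. For any test function $\chi(\mathbf y)$ and each fixed $j$, what we have just proved gives
$$
\int\alpha_{n,j}\,\chi\Big(\int_{-1}^1T_n'\,\varphi\sin(j\pi z)\,dz\Big)d\mathbf y\to0.
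$$
It follows that $\int\Phi\chi\varphi=\lim\int w_n'T_n'\chi\varphi=0$. Since $\chi$ and $\varphi$ are arbitrary, $\Phi=0$.
\end{proof}

It remains to verify \eqref{4.1} when $F=G+\lambda F_*$. Let $\Sigma_*=\partial_zV_*$, and let $\Sigma$ solve
$$
\partial_t\Sigma+L_1\Sigma=\partial_zG,\qquad\Sigma|_{t=0}=0.
$$
These functions do not depend on the solution. Since $\Sigma\in L^2(0,t_0;H^1)$ and $\partial_t\Sigma\in L^2(0,t_0;H^{-1})$ for every $t_0$, interpolation gives
\begin{equation}\label{4.3}
\int_0^{t_0}\|\Sigma(t+h)-\Sigma(t)\|_2^2\,dt\leq Ch,\qquad0<h<1.
\end{equation}
The rest of the shear is much more regular in time.

\begin{lemma}\label{lem4.1}
Let $R=S-\Sigma-\lambda\Sigma_*$. For every compact interval $I\subset(0,\infty)$ there is a constant $C$ such that
\begin{equation}\label{4.4}
\int_I\|R(t+h)-R(t)\|_1\,dt\leq Ch\log(1/h),\qquad0<h<1/2.
\end{equation}
If $\partial_zG\in L^1(\Omega_{t_0})$ for every $t_0$, the same bound holds for $\Sigma$.
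\end{lemma}

\begin{proof}
Choose $t_1>0$ and $t_2$ with $I\subset(2t_1,t_2-1)$. By Proposition \ref{prop2.2}, $S\in L^2(t_1,t_2;H^1)$ and $S(t_1)\in L^2$. Differentiating \eqref{1.1} in $z$ and using $\partial_zp=-T$, we find
$$
\partial_tR+L_1R=J+\nabla_HT,
$$
where
$$
J=-(u\cdot\nabla)S-(S\cdot\nabla_H)v+(\nabla_H\cdot v)S-f_0k\times S\in L^1(\Omega\times(t_1,t_2)).
$$
Thus $R(t)=e^{-(t-t_1)L_1}R(t_1)+R_1(t)+R_2(t)$, with
$$
R_1(t)=\int_{t_1}^te^{-(t-s)L_1}J(s)\,ds,\qquad R_2(t)=\int_0^{t-t_1}\nabla_He^{-sL_1}T(t-s)\,ds.
$$
The first term is smooth for $t\geq2t_1$. The norm of $e^{-(s+h)L_1}-e^{-sL_1}$ on $L^1$ is at most $C\min\{1,h/s\}$. Hence the contribution of $R_1$ to the left side of \eqref{4.4} is at most
$$
C\|J\|_{L^1}\Big(h+\int_0^{t_2}\min\{1,h/s\}\,ds\Big)\leq Ch\log(1/h).
$$
The same argument proves the assertion about $\Sigma$.

For $R_2$ we put the increment on $T$. For $t\in I$,
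$$
R_2(t+h)-R_2(t)=\int_0^{t-t_1}\nabla_He^{-sL_1}\big(T(t+h-s)-T(t-s)\big)\,ds+O(h).
$$
For fixed $s\leq t_2$, consider the norm of the integrand in $L^1$ with respect to space and $t$. It is at most $Cs^{-1/2}$, because $T$ is bounded. It is also at most $Ch/s$, because
$$
\partial_tT=-\nabla\cdot(uT)-\partial_z\Phi-\gamma w\quad\text{with }uT,\ \Phi,\ w\in L^1(\Omega_{t_2}).
$$
Since $\int_0^{t_2}\min\{s^{-1/2},h/s\}\,ds\leq Ch\log(1/h)$, the proof is complete.
\end{proof}

Set $h_m=N_m^{-2}$, and define the normalized increments
$$
\delta_m\phi(t)=\frac{\phi(t+h_m)-\phi(t)}{a_mh_m},\qquad\xi_m=[\delta_m\Sigma_*],\qquad\eta_m=[\delta_m\Sigma].
$$
Below, convergence in measure means convergence in measure on every subset of $\mathcal Q$ of finite measure. It is preserved under multiplication by a fixed measurable function. Since $\log(1/h_m)=o(a_m)$, Lemma \ref{lem4.1} shows that
\begin{equation}\label{4.5}
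[\delta_mS]-(\eta_m+\lambda\xi_m)=[\delta_mR]\to0\quad\text{in measure}.
\end{equation}

We write $K:X$ for the Euclidean product of matrices. Define $\Lambda(G)$ to be the set of those $\lambda\in\mathbb R$ for which there is a measurable function $K_\lambda:\mathcal Q\to\mathbb R^{2\times2}$, not a.e.\ zero, such that
\begin{equation}\label{4.6}
K_\lambda:(\eta_m+\lambda\xi_m)\to0\quad\text{in measure}.
\end{equation}
This set depends only on $G$ and $\nu$.

\begin{lemma}\label{lem4.2}
The set $\Lambda(G)$ is at most countable. If $\partial_zG\in L^1(\Omega_{t_0})$ for every $t_0$, then $\Lambda(G)\subset\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{1.9}, $\Sigma_*=-\pi\sum_ja_jN_j^{-2}\sin(\pi N_jz)\mathbf e(N_j^2t)$. Under the shift $t\mapsto t+h_m$, the terms with $j>m$ are unchanged, because $N_j^2h_m$ is an even integer. The term with $j=m$ changes sign, and a term with $j<m$ changes by at most $\pi^2a_jh_m$. As $\sum_{j<m}a_j=o(a_m)$, we have
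$$
\delta_m\Sigma_*=2\pi\sin(\pi N_mz)\,\mathbf e(N_m^2t)+o(1)\quad\text{uniformly}.
$$
In particular $\xi_m$ is uniformly bounded. For bounded $K$ with bounded support, the Riemann--Lebesgue lemma gives $\int_{\mathcal Q}|K:\xi_m|^2\to\pi^2\int_{\mathcal Q}|K|^2$. Applying this to $\mathbf 1_{\{t<t_0\}}K/(1+|K|)$, we conclude that for every measurable $K$,
\begin{equation}\label{4.7}
K:\xi_m\to0\text{ in measure}\quad\Longrightarrow\quad K=0\text{ a.e.}
\end{equation}
If $\partial_zG$ is integrable as stated, then $\eta_m\to0$ in measure by Lemma \ref{lem4.1}, and \eqref{4.7} gives $\Lambda(G)\subset\{0\}$.

In general, let $E_\lambda=\{K_\lambda\neq0\}$. We claim that, for distinct $\lambda_1,\dots,\lambda_j\in\Lambda(G)$, the matrices $K_{\lambda_1},\dots,K_{\lambda_j}$ are linearly independent a.e.\ on $\bigcap_iE_{\lambda_i}$. This is clear for $j=1$. Suppose that it holds for $j-1$ and fails for $j$. Then
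$$
K_{\lambda_j}=\sum_{i<j}c_iK_{\lambda_i}
$$
on a subset $E$ of the intersection of positive measure, with measurable coefficients $c_i$. Combining the relations \eqref{4.6} so as to eliminate $\eta_m$, we get
$$
\mathbf 1_E\sum_{i<j}c_i(\lambda_j-\lambda_i)K_{\lambda_i}:\xi_m\to0\quad\text{in measure}.
$$
By \eqref{4.7} and the induction hypothesis, all the $c_i$ vanish a.e.\ on $E$. This contradicts $K_{\lambda_j}\neq0$ on $E$ and proves the claim.

The space of matrices has dimension four, so any five of the sets $E_\lambda$ intersect in a null set. Therefore
$$
\sum_{\lambda\in\Lambda'}|E_\lambda\cap\{t<t_0\}|\leq4\,|\mathcal Q\cap\{t<t_0\}|
$$
for every finite $\Lambda'\subset\Lambda(G)$ and every $t_0$. Since each $E_\lambda$ has positive measure, $\Lambda(G)$ is at most countable.
\end{proof}

\begin{proposition}\label{prop4.2}
If $\lambda\notin\Lambda(G)$, then \eqref{4.1} holds.
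\end{proposition}

\begin{proof}
Put $X=[S]$, $Z=\{\det X=0\}$ and $Z_0=\{X=0\}\subset Z$, and suppose that $|Z|>0$. Translations are continuous in $L^1_{\rm loc}$. Hence, outside sets whose indicator functions tend to zero in measure, the shift $t\mapsto t+h_m$ maps points of $Z$ into $Z$ and points of $Z_0$ into $Z_0$.

If a point and its shift both lie in $Z$, we expand the determinant of $X(t+h_m)=X+a_mh_m[\delta_mS]$ and obtain
$$
\operatorname{cof}X:[\delta_mS]=-a_mh_m\det[\delta_mS].
$$
The right side is bounded by $Ca_mh_m(|\eta_m|^2+\lambda^2|\xi_m|^2+|[\delta_mR]|^2)$. By \eqref{4.3}, the integral of $a_mh_m|\eta_m|^2$ over a bounded set is $O(1/a_m)$. The other two terms tend to zero in measure, since $a_mh_m\to0$. Together with \eqref{4.5}, this shows that
$$
\mathbf 1_Z\operatorname{cof}X:(\eta_m+\lambda\xi_m)\to0\quad\text{in measure}.
$$
If a point and its shift both lie in $Z_0$, then $[\delta_mS]=0$ there. Thus \eqref{4.5} also gives $\mathbf 1_{Z_0}(\eta_m+\lambda\xi_m)\to0$ in measure.

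It follows that \eqref{4.6} holds with $K_\lambda=\mathbf 1_Z\operatorname{cof}X+\mathbf 1_{Z_0}\mathrm{Id}$, which is nonzero everywhere on $Z$. Hence $\lambda\in\Lambda(G)$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm2} and \ref{thm3}}]
The assertions about $\Lambda(G)$ are contained in Lemma \ref{lem4.2}. Take any approximating sequence, and let $(v,T,\Phi)$ be a limit given by Proposition \ref{prop3.1}. If $\kappa>0$, then $\Phi=0$ by Proposition \ref{prop3.3}. If $\kappa=0$ and $\lambda\notin\Lambda(G)$, then $\Phi=0$ by Propositions \ref{prop4.1} and \ref{prop4.2}. In both cases \eqref{3.1} is \eqref{1.4}, so $(v,T)$ is a global weak solution.

Proposition \ref{prop3.2} gives \eqref{1.11} and the strong convergence of $\nabla v_n$, and \eqref{2.3} gives that of $w_n$. This proves Theorem \ref{thm3}. Theorem \ref{thm2} follows, because approximating sequences exist for all data.
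\end{proof}

\section{Appendix: regularities}\label{sec5}

We record the local theory and a Serrin-type continuation criterion for fixed $\ep>0$. The arguments are standard; compare \cite{DP}. Here constants may depend on $\ep$, on the data and on the time interval.

\begin{proposition}\label{prop5.1}
Let $\ep>0$ and $\kappa\geq0$, and let $U_0$, $T_0$ and $F$ have the regularity required in Theorem \ref{thm1}. Then there is a unique strong solution on a maximal interval $[0,t^*)$. If $t^*<\infty$, then $\sup_{t<t^*}\|U(t)\|_4=\infty$.
\end{proposition}

\begin{proof}
Let $\mathbb P_\ep=\mathrm{Id}-\nabla_\ep\Delta_\ep^{-1}\nabla_\ep\cdot$. The velocity equation reads
\begin{equation}\label{5.1}
\partial_tU+L_1U=\mathbb P_\ep\big[-(u\cdot\nabla)U-f_0k\times U+(F,-T/\ep)\big].
\end{equation}
Using $|T|\leq\Theta$ and the inequality $\|\nabla\phi\|_4^2\leq C\|\phi\|_\infty\|\nabla^2\phi\|_2$, we have
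$$
\int_\Omega|\nabla^2u||\nabla T||\nabla^2T|\leq C\|\nabla U\|_\infty^{1/2}\|\nabla^3U\|_2^{1/2}\|\nabla^2T\|_2^{3/2}.
$$
Put $\mathcal E=\|U\|_{H^2}^2+\|T\|_{H^2}^2$. The remaining nonlinear terms in the $H^2$ estimate are bounded by $C\|\nabla U\|_\infty\mathcal E$. Hence
\begin{equation}\label{5.2}
\frac{d\mathcal E}{dt}+c\|U\|_{H^3}^2\leq C(1+\|\nabla U\|_\infty)\mathcal E+C\|F\|_{H^1}^2.
\end{equation}
Since $\|\nabla U\|_\infty\leq C\|U\|_{H^3}$, this bounds $\mathcal E$ for a short time. Apply it to Galerkin approximations of \eqref{5.1}, with the linear equation \eqref{1.4} solved exactly. By compactness we obtain a strong solution, which continues as long as $\mathcal E$ is bounded. Uniqueness follows from the $L^2$ estimate for the difference of two solutions, because $\nabla U$ and $\nabla T$ are bounded in $L^3$.

Suppose now that $t^*<\infty$ and that $\|U\|_4$ is bounded. Testing \eqref{5.1} with $-\Delta U$, and using $\|\nabla U\|_4\leq C\|\nabla U\|_2^{1/4}\|\nabla^2U\|_2^{3/4}$, gives
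$$
\frac d{dt}\|\nabla U\|_2^2+c\|\nabla^2U\|_2^2\leq C\|U\|_4^8\|\nabla U\|_2^2+C.
$$
Thus $U\in L^2(0,t^*;H^2)$. As $\|(u\cdot\nabla)U\|_4\leq C\|U\|_{H^2}^2$, the right side of \eqref{5.1} belongs to $L^1(0,t^*;L^4)$. The bound $\|\nabla e^{-tL_1}\phi\|_\infty\leq Ct^{-7/8}\|\phi\|_4$ and Duhamel's formula then give $\nabla U\in L^1(0,t^*;L^\infty)$. By \eqref{5.2}, $\mathcal E$ is bounded on $[0,t^*)$, which contradicts the maximality of $t^*$.
\end{proof}

\end{document}
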